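\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\rcr}{\rho_{\mathrm{crit}}}
\newcommand{\one}{\mathbf{1}}

\title{When is a loop quantum universe geodesically complete?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing results on generic singularity resolution in effective loop quantum cosmology (LQC) control the evolution over finite intervals of cosmic time. They do not decide geodesic completeness, because a geodesic can cover infinite cosmic time in finite affine parameter. We prove a non-singularity theorem for the diagonal Bianchi types I, II, VI$_0$, VII$_0$ and VIII in the extrinsic curvature quantization. It holds in the sector containing the classical limit, for matter with arbitrary anisotropic pressures obeying the weak energy condition. If the strong energy condition also holds, all timelike and null geodesics are complete, and their blueshift grows at most as $|t|^{1/3}$, which is optimal. For isotropic pressure, including scalar fields with any non-negative potential, every incomplete solution is exactly flat and isotropic. Completeness is also proved for Bianchi IX with dust and a cosmological constant above the Einstein static value. Some hypotheses are necessary: even flat isotropic LQC admits a Kr\'olak strong singularity with a fluid obeying the dominant energy condition.
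\end{abstract}

\section{Introduction}

In general relativity (GR), energy conditions lead to geodesic incompleteness. This is the content of the singularity theorems \cite{hp}. Homogeneous cosmologies are no exception: the null energy condition alone makes an expanding Bianchi I universe past incomplete \cite{ghs}. A natural test for a quantum theory of gravity is whether it reverses such conclusions, so that ordinary assumptions on matter guarantee completeness.

Loop quantum cosmology (LQC) replaces the big bang by a bounce \cite{aps}, and its effective spacetime allows this test to be made. Singh \cite{singh} used the bound on the Hubble rate to argue that the flat isotropic model with an equation of state $P(\rho)$ has no strong singularities, and that geodesics extend through the remaining weak ones. The analysis has since been carried over to curved isotropic models \cite{sv}, Bianchi I \cite{b1}, Kantowski--Sachs \cite{ks}, Bianchi II \cite{b2}, Bianchi IX \cite{b9} and other regularizations of the isotropic model \cite{mlqc}. A review is given in \cite{review}.

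These results are usually summarized as geodesic completeness for arbitrary matter. What the arguments establish is that the scale factors, Hubble rates and geodesic equations stay regular for any \emph{finite cosmic time}, a qualification which is explicit in \cite{ks}. This suffices for comoving observers. But the affine parameter of a light ray in a flat isotropic universe is $\int a\,dt$, which can converge over an infinite time. That mechanism underlies the Borde--Guth--Vilenkin theorem \cite{bgv}, and it can end in a curvature singularity \cite{fj,yq,glq}. With anisotropy one shrinking scale factor is enough, so even a bounce of the volume does not settle the question. Necessary conditions for a Bianchi I metric to be null complete have recently been derived and evaluated on LQC bounces with a massless scalar \cite{zz}. We know of no published theorem which derives completeness in anisotropic LQC from energy conditions.

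Our aim is to prove such a theorem. Like the works above, we assume that the effective description is valid, and we omit inverse triad corrections. We use the extrinsic curvature or `K' quantization \cite{swe}, which reduces to the standard one for flat slices \cite{awe}. Energy conditions always refer to the matter, and never to the effective Einstein tensor. For the class A types other than IX, in the sector which contains the classical limit, \emph{we show that the weak and strong energy conditions imply that every causal geodesic is complete in both directions.} Under the weak energy condition alone, incompleteness requires the matter to become a positive vacuum energy asymptotically. For isotropic pressure it further requires exact flatness and isotropy, so that any shear or spatial curvature, however small, makes the spacetime complete.

The main tool is a modified Raychaudhuri equation, which makes the sum of the three holonomy angles monotone and bounded. Monotonicity of the single angle is familiar in the isotropic model. The division of the phase space into sectors was found for Bianchi I with isotropic matter by Linsefors and Barrau \cite{lb}. From classical cosmology we borrow Wald's use of the sign of the spatial curvature \cite{wald}, and Rendall's control of geodesics through the most negative expansion rate \cite{rendall}.

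Section 2 sets up the dynamics and derives the Raychaudhuri equation. Section 3 discusses geodesics and the strength of singularities. Section 4 presents models which delimit what a general theorem can say. The general analysis is in Section 5, and Section 6 concludes. Each numbered statement is proved by the argument that precedes it. The letters $C,c$ denote positive constants independent of time.

\section{Preliminaries}

\subsection{Effective dynamics}

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ whenever the three letters occur together. A diagonal class A metric has the form
\begin{equation}
ds^2=-dt^2+\sum_i a_i^2(t)\,(\omega^i)^2,\qquad d\omega^i=-n_i\,\omega^j\wedge\omega^k .
\end{equation}
Types I, II, VI$_0$, VII$_0$, VIII and IX have $n=(0,0,0)$, $(1,0,0)$, $(1,-1,0)$, $(1,1,0)$, $(1,1,-1)$ and $(1,1,1)$ respectively. We write
\[
V=a_1a_2a_3,\quad H_i=\frac{\dot a_i}{a_i},\quad \theta=\sum_iH_i,\quad
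\sigma^2=\sum_i\Big(H_i-\frac\theta3\Big)^2=\frac13\sum_{i<j}(H_i-H_j)^2 .
\]
The slices have scalar curvature ${}^{(3)}\!R=-2U$, where
\begin{equation}\label{U}
U=\frac1{4V^2}\Big(\sum_in_i^2a_i^4-2\sum_{i<j}n_in_ja_i^2a_j^2\Big).
\end{equation}
Outside type IX we have $U\ge0$. Equality holds only for flat slices, that is, in type I and in type VII$_0$ with $a_1=a_2$. We will also use
\begin{equation}\label{Ulow}
U_{\rm II}=\frac{a_1^2}{4a_2^2a_3^2},\qquad U_{{\rm VI}_0}\ge\frac1{a_3^2},\qquad U_{\rm VIII}\ge\frac1{a_1a_2}.
\end{equation}

The triads $p_i=a_ja_k$ obey $\{K_i,p_l\}=8\pi G\delta_{il}$. Here the fiducial volume, which drops out of the equations below, is set to one. The holonomy angles are $b_i=\gamma\lambda p_iK_i/V$, where $\gamma$ is the Barbero--Immirzi parameter and $\lambda^2$ is the area gap. With $s_i=\sin b_i$, the effective Hamiltonian is
\begin{equation}\label{ham}
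{\cal H}_{\rm eff}=-\frac{V}{8\pi G}\Big(\frac{F(b)}{\gamma^2\lambda^2}-U\Big)+\rho V,\qquad F=s_1s_2+s_2s_3+s_3s_1 .
\end{equation}
This is the Hamiltonian of \cite{awe} for type I and of \cite{swe} for types II and IX. For the other types we adopt the same prescription. Taking $U=-1/(a_1a_2)$ and restricting to $a_1=a_2$, $b_1=b_2$ gives the Kantowski--Sachs model of \cite{bv,ks}. From now on $8\pi G=\gamma\lambda=1$, so that the critical density is $\rcr=3$.

Define the pressures of matter and of curvature by
\[
P_i=-\frac{a_i}V\frac{\partial(\rho V)}{\partial a_i},\qquad Q_i=-\frac{a_i}V\frac{\partial(UV)}{\partial a_i},
\]
and put $T_i=P_i+Q_i$ and $\bar P=\frac13\sum_iP_i$. Since $UV$ is homogeneous of degree one in the $a_i$, we have $\sum_iQ_i=-U$.

Let $f_i=\partial F/\partial b_i=(s_j+s_k)\cos b_i$. As $Vb_i$ is conjugate to $\ln p_i$, Hamilton's equations read
\[
\frac{d\ln p_i}{dt}=f_i,\qquad \frac{d(Vb_i)}{dt}=\frac V2\Big(\sum_lb_lf_l-F+T_i-T_j-T_k\Big).
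\]
Thus $\theta=\frac12\sum_lf_l$, and the constraint and evolution equations are
\begin{align}
F&=\rho+U,\label{con}\\
H_i&=\theta-f_i=\tfrac12\big[\sin(b_i-b_j)+\sin(b_i-b_k)+\sin(b_j+b_k)\big],\label{H}\\
\dot b_i&=\tfrac12\sum_l(b_l-b_i)f_l-\tfrac12\,(F-T_i+T_j+T_k).\label{bdot}
\end{align}
In particular $|H_i|\le3/2$, and
\begin{equation}\label{diff}
\frac d{dt}\big[V(b_i-b_j)\big]=V(T_i-T_j).
\end{equation}
Equation (\ref{bdot}) gives $\dot F=-\sum_iH_i(F+T_i)$, and the definition of $Q_i$ gives $\dot U=-\sum_iH_i(U+Q_i)$. Their difference is the conservation law
\begin{equation}\label{cl}
\dot\rho=-\sum_iH_i(\rho+P_i).
\end{equation}

By a \emph{solution} we mean functions $a_i>0$, $b_i$, $\rho$, $P_i$ of $t\in\mathbb R$ obeying (\ref{con})--(\ref{bdot}). No equation of state is assumed. The pressures need only be locally integrable, with $b_i$ locally absolutely continuous, so sudden divergences of pressure are allowed.

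Existence for all $t$ is automatic for any mixture of positive energy fluids with constant $w=P/\rho$ and canonical scalar fields with smooth non-negative potentials. Indeed, on a bounded interval the bound on $H_i$ keeps each $a_i$ between positive constants. Then $U$, $Q_i$ and $\rho=F-U$ are bounded, hence so are the fields, their velocities and the pressures. Finally, the right side of (\ref{bdot}) grows at most linearly in $b$.

With $\one=(1,1,1)$, the equations are invariant under the shift $b\to b+\pi\one$ and under the time reversal
\begin{equation}\label{rev}
t\to-t,\qquad b\to\pi\one-b .
\end{equation}
Every statement about the future therefore has a counterpart about the past.

\subsection{Sectors of the phase space}

Put $m_k=(b_i+b_j)/2$, $\delta_k=(b_i-b_j)/2$ and $|\delta|^2=\sum_k\delta_k^2$. Then
\begin{equation}\label{Fm}
s_i+s_j=2\sin m_k\cos\delta_k,\qquad F=\sin^2m_k-\sin^2\delta_k+2s_k\sin m_k\cos\delta_k .
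\end{equation}
Consider the convex polytope and its compact subset
\[
{\cal P}=\{b:\ |\delta_k|\le\pi/2,\ 0\le m_k\le\pi\ \hbox{for all }k\},\qquad D=\{b\in{\cal P}:\ F\ge0\}.
\]
Both are invariant under (\ref{rev}). The points of $D$ where $s=(s_1,s_2,s_3)$ vanishes are the eight \emph{vertices} $\{0,\pi\}^3$. The six other than $0$ and $\pi\one$ will be called \emph{mixed}. Let $D'$ be $D$ without its vertices.

We claim that $X=\{b\in\mathbb R^3: F\ge0,\ s\ne0\}$ consists of separate copies of $D'$. Since $2F=(\sum_is_i)^2-|s|^2$, the sum $\sum_is_i$ does not vanish on $X$. The shift by $\pi\one$ reverses its sign, so suppose it is positive. Then $\sum_is_i\ge|s|$, whence $s_i+s_j\ge0$ for each pair. No $s_i$ equals $-1$, for the other two would equal $1$ and $F$ would be $-1$. Hence $b_i=\pi/2+u_i+2\pi N_i$, with $|u_i|<\pi$ and integers $N_i$ which are locally constant on $X$. The conditions $\cos u_i+\cos u_j\ge0$ are equivalent to $|u_i|+|u_j|\le\pi$, and these are the inequalities defining $\cal P$.

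So $X$ is the disjoint union of the relatively open \emph{sectors}
\[
D'+z,\qquad z\in2\pi\mathbb Z^3\cup(\pi\one+2\pi\mathbb Z^3),
\]
and a continuous curve in $X$ stays in one of them. The sectors with $z\in\pi\mathbb Z\one$ are equivalent to $D'$ by the shift symmetry. We call them \emph{principal}.

In any other sector some $z_i-z_j$ is a non-zero multiple of $2\pi$, so $\max|b_i-b_j|\ge\pi$. This inequality is strict where $F>0$, because $\cos\delta_k=0$ gives $F=-\cos^2m_k$ in (\ref{Fm}). Accordingly we call a solution \emph{principal} if, at one instant, $|b_i-b_j|<\pi$ for all pairs. Every solution which ever visits the classical regime $|b_i|\ll1$ is principal.

We impose the weak energy condition in the following form:
\begin{quote}
(W)\quad $\rho+P_i\ge0$ for each $i$, and either $\rho>0$ at all times or there is no matter.
\end{quote}
By (\ref{cl}) and Gronwall's inequality, the alternative in (W) is automatic whenever $|P_i|\le C\rho$.

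Outside type IX, condition (W) and (\ref{con}) give $F\ge0$, and $s=0$ can occur only in vacuum with $U=0$. At such an instant $UV$ takes its minimum value, so $Q_i=0$. The state is then an equilibrium of the smooth vacuum equations, and the solution is static, flat and complete. We disregard this trivial case. We call a solution \emph{admissible} if it is principal, obeys (W), and has type I, II, VI$_0$, VII$_0$ or VIII. After a shift, an admissible solution lies in $D'$ for all time.

\subsection{Modified Raychaudhuri equation}

Let $B=b_1+b_2+b_3$. Summing (\ref{bdot}) and using $f_j-f_i=H_i-H_j$, we find
\begin{equation}\label{ray}
\dot B=-S-U-\tfrac32(\rho+\bar P),\qquad S(b)=\tfrac12\sum_{i<j}(b_i-b_j)(H_i-H_j).
\end{equation}
For small angles $B\approx\theta$ and $S\approx\frac32\sigma^2$. Then (\ref{ray}) is the classical Raychaudhuri equation with $\theta^2$ eliminated by the constraint.

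We now show that $S$ keeps its classical sign on all of $D$. From the expression for $f_i$,
\begin{equation}\label{S}
H_i-H_j=2g_k\sin\delta_k,\qquad S=2\sum_kg_k\,\delta_k\sin\delta_k,\qquad g_k=\cos\delta_k+s_k\sin m_k .
\end{equation}
Equation (\ref{Fm}) yields the two identities
\begin{align}
2g_k\cos\delta_k&=F+\cos^2\delta_k+\cos^2m_k,\label{id1}\\
g_k^2&=F+\cos^2m_k+s_k^2\sin^2m_k .\label{id2}
\end{align}
Let $b\in D$. If $\cos\delta_k>0$, then $g_k>0$ by (\ref{id1}). If $\cos\delta_k=0$, then (\ref{id1}) forces $m_k=\pi/2$. In that case $s_i=s_j=0$ and $g_k=s_k+s_i\ge0$. Together with (\ref{id2}) this gives $\sqrt F\le g_k\le2$. Moreover $g_k=0$ requires $\cos\delta_k=\cos m_k=s_k=0$, which happens only at a mixed vertex.

For $|x|\le\pi/2$ we have $x\sin x\ge\sin^2x$ and $x\sin x\ge2x^2/\pi$. Hence on $D$
\begin{equation}\label{Sb}
S\ge\frac{3\sigma^2}{2\max_kg_k}\ge\frac34\sigma^2,\qquad
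\frac4\pi\sqrt F\,|\delta|^2\le\frac4\pi\big(\min_kg_k\big)|\delta|^2\le S\le4|\delta|^2 .
\end{equation}
The zeros of $S$ in $D$ are the diagonal $b_1=b_2=b_3$ and the mixed vertices.

Finally $B=\sum_km_k$ and $b_k=B-2m_k$, so on $D$
\begin{equation}\label{Brange}
0\le B\le3\pi,\qquad |b_i|\le B,\qquad |H_i|\le3B .
\end{equation}
The extreme values of $B$ occur only at the vertices $0$ and $\pi\one$. Integrating (\ref{ray}) and restoring the units, we obtain:

\begin{lemma}\label{budget}
Along an admissible solution $B$ is non-increasing, $0<B<3\pi$, and $S$, $U$ and each $\rho+P_i$ are integrable over $\mathbb R$. There is a universal bound
\begin{equation}
\int_{-\infty}^\infty\Big[\tfrac34\sigma^2+\tfrac12\big|{}^{(3)}\!R\big|+12\pi G(\rho+\bar P)\Big]dt\le\frac{3\pi}{\gamma\lambda}.
\end{equation}
\end{lemma}

\section{Cosmological Singularities: Completeness and Strength}

Consider a future directed causal geodesic with affine parameter $\tau$ and tangent $u$. Let $E=dt/d\tau$, and let $v_i$ be the spatial components of $u$ in the orthonormal frame. Then $E^2=\epsilon+|v|^2$, where $\epsilon$ is $1$ in the timelike case and $0$ in the null case. The time component of the geodesic equation is $dE/d\tau=-\sum_iH_iv_i^2$, or
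\begin{equation}\label{geo}
\frac{d|v|^2}{dt}=-2\sum_iH_iv_i^2 .
\end{equation}
Let $h=\max(0,-H_1,-H_2,-H_3)$ be the fastest rate of contraction. For $t\ge0$,
\begin{equation}\label{I}
E(t)\le E(0)\,e^{I(t)},\qquad a_i(t)\ge a_i(0)\,e^{-I(t)},\qquad I(t)=\int_0^th\,dt' .
\end{equation}
The homogeneous slices are complete and $h$ is bounded, so every inextendible causal geodesic reaches all values of $t$. This is the finite time statement of \cite{singh,b1,ks,b2,b9}. The geodesic is future complete if and only if
\begin{equation}\label{crit}
\int_0^\infty\frac{dt}{E(t)}=\infty .
\end{equation}
The bound $h\le3/2$ allows $E$ to grow exponentially, and so it cannot decide (\ref{crit}).

The strength of a singularity, in the sense of Tipler \cite{tipler} or Kr\'olak \cite{krolak}, is tested by integrals of curvature along an incomplete geodesic \cite{ck}. We need two facts. First, the singularity is weak in both senses if the tidal components of the Riemann tensor, taken in a parallel frame, are absolutely integrable in $\tau$. Second, a null geodesic of a Robertson--Walker spacetime meets a Kr\'olak strong singularity if
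\begin{equation}\label{kro}
\int R_{ab}u^au^b\,d\tau=+\infty .
\end{equation}
This is the criterion used in \cite{singh}.

\section{Limits of Singularity Resolution: Illustration via Models}

\subsection{A strong singularity in the flat isotropic model}

Take type I with $a_i=a$ and equal angles. The equations reduce to
\[
H^2=\frac\rho3\Big(1-\frac\rho3\Big),\qquad \dot H=-\frac12(\rho+P)\Big(1-\frac{2\rho}3\Big).
\]
Fix $0<\rho_*<\rcr/2$ and choose the equation of state
\begin{equation}
P=-\rho+\frac\rho3\Big(1-\frac\rho{\rho_*}\Big).
\end{equation}
The conservation law is solved by $\rho=\rho_*/(1+a)$. Along this solution $-\rho<P<-2\rho/3$, so the dominant energy condition holds.

On the expanding branch $H$ tends to a positive constant as $t\to-\infty$. A null geodesic has $d\tau=a\,dt$, so it has finite affine length to the past. Along it
\begin{equation}
R_{ab}u^au^b\,d\tau=-\frac{2\dot H}{a}\,dt=\frac{\rho_*}{3(1+a)^2}\Big(1-\frac{2\rho}3\Big)dt .
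\end{equation}
The coefficient of $dt$ has a positive limit as $t\to-\infty$. Hence (\ref{kro}) holds, and the singularity is Kr\'olak strong. Also $R_{ab}u^au^b$ diverges as $1/a$, so the geodesic cannot be continued in any $C^2$ extension.

This is a counterexample to Remark 2 of \cite{singh}, where an asymptotically de Sitter phase was taken to have finite strength integrals. Singularities of this kind are known in classical cosmology \cite{fj,yq,glq}. The example shows that holonomy corrections do not remove them.

\subsection{Dust outside the principal sector}

Take dust, $\rho=M/V$ with $M>0$. Impose axial symmetry, $a_1=a_2=a$, $a_3=x$, $b_1=b_2$, and put $\Pi=V(b_3-b_1)$. Equations (\ref{U}) and (\ref{diff}) give
\[
\begin{array}{l|ccc}
 &\hbox{Bianchi I}&\hbox{Kantowski--Sachs}&\hbox{Bianchi IX}\\ \hline
VU&0&-x&-x+x^3/(4a^2)\\
\dot\Pi&0&x&x-x^3/a^2
\end{array}
\]
In all three models $-x\le VU\le0$ and $0\le\dot\Pi\le x$, as long as $x\le a$.

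Choose data at $t=0$ with $\tilde b=b-(0,0,2\pi)\in D$, $F>0$, $M/4<V_0<M$ and $x_0$ small. They form an open subset of the axisymmetric constraint surface. This subset is non-empty, since for $F=2$ the constraint has a solution $V_0=M/2+O(x_0)$. Initially $\pi M/4<\Pi<3\pi M$.

Let $[0,t_1)$ be the maximal interval on which $x<\min(a,M/2)$ and $\Pi<4\pi M$. There $F\ge M/(2V)>0$, so $\tilde b$ stays in $D'$ and $\pi\le b_3-b_1\le3\pi$. It follows that $M/12\le V\le4M$. Since $S(b)=S(\tilde b)+2\pi(H_3-H_1)$ and $S(\tilde b)\ge0$, equation (\ref{ray}) gives
\begin{equation}
2\pi\frac d{dt}\ln\frac xa\le-\dot B-\frac MV\le-\dot B-\frac14 .
\end{equation}
The values of $B$ within one sector differ by at most $3\pi$. Integrating, and using $x^3=V(x/a)^2$, we get
\[
x^3\le16\,x_0^3\,e^{3-t/(4\pi)},\qquad x\le7x_0e^{-t/(12\pi)},\qquad \Pi\le3\pi M+84\pi x_0 .
\]
Also $a^2=V/x\ge M/(84x_0)$. For small $x_0$ these bounds strictly improve the inequalities defining $t_1$, so $t_1=\infty$.

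A null geodesic along the symmetry axis has $d\tau=x\,dt$, and it is therefore future incomplete. Each model has a Killing field which, along this geodesic, is transverse to the axis and has norm $a$. It is a translation, a rotation of the sphere, or a right invariant field, respectively. Killing fields are Jacobi fields, and $a\to\infty$. If the tidal components were absolutely integrable, Gronwall's inequality would bound all transverse Jacobi fields. Thus they are not integrable, and the beam is infinitely stretched in finite affine parameter. Without a restriction on the sector, completeness fails even for dust.

\subsection{A slowly contracting direction}

Take vacuum Bianchi I with $b_1=b_2$ small and positive, on the branch $s_3=-s_1/2$ of the constraint $s_1(s_1+2s_3)=0$. Then $b=(2,2,-1)B/3+O(B^3)$, and (\ref{ray}) becomes $\dot B=-B^2+O(B^4)$. Hence $1/B=t+O(1)$ and $H_3=-1/(3t)+O(t^{-2})$ as $t\to\infty$.

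A light ray along the third axis thus has $E\propto1/a_3\sim t^{1/3}$, as in the corresponding Kasner solution. We shall see that under the strong energy condition no admissible solution has a faster asymptotic blueshift.

\section{Geodesic Completeness in LQC: General Analysis}

\subsection{Control of contraction}

Lemma \ref{budget} bounds $\int S\,dt$, whereas completeness requires control of $\int h\,dt$. To pass from one to the other we derive pointwise inequalities on $D$. They involve neither the matter nor the Bianchi type.

On the diagonal each $H_i$ equals $\bar H=\frac12\sin(2B/3)$. Away from it,
\begin{equation}\label{near}
|H_i-\bar H|\le C|\delta|,\qquad |\theta-3\bar H|\le\tfrac13|\delta|^2 .
\end{equation}
The first inequality is Lipschitz continuity of (\ref{H}). The second follows by expanding $\theta=\frac12\sum_k\sin2m_k$ about $m_k=B/3$. The linear terms cancel, and the remainder is at most $\sum_k(m_k-B/3)^2=|\delta|^2/3$.

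Next consider the mixed vertex $(\pi,0,0)$, and write $b=(\pi-y_1,y_2,y_3)\in D$ with $y$ small. Dropping $F$ in (\ref{id2}) gives
\[
g_3^2\ge c\big[(y_1-y_2)^2+y_3^2\big],\qquad g_2^2\ge c\big[(y_1-y_3)^2+y_2^2\big].
\]
So $g_2+g_3\ge c|y|$. As $|\delta_2|$ and $|\delta_3|$ are close to $\pi/2$, equation (\ref{S}) gives $S\ge c|y|$. The $H_i$ vanish at the vertex, so $|H_i|\le C|y|\le CS$ near it. Permutations and (\ref{rev}) cover the other mixed vertices. Since $S$ has no further zeros off the diagonal,
\begin{equation}\label{off}
|H_i|\le CS\quad\hbox{on each compact subset of $D$ which misses the diagonal.}
\end{equation}

Near the classical point $b=0$ we need a sharp constant. Suppose $0<B\le1/2$ and $h>0$. The numbers $H_i-\theta/3$ sum to zero, and one of them equals $-h-\theta/3$. Therefore
\[
\sigma^2\ge\tfrac32(h+\theta/3)^2\ge2\theta h .
\]
By (\ref{Brange}) we have $g_k\le1+B^2$ and $\theta\ge\sum_k(m_k-\frac23m_k^3)\ge B(1-\frac23B^2)$. The first inequality in (\ref{Sb}) now gives
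\[
h\le\frac{1+B^2}{3B(1-\frac23B^2)}\,S\le\Big(\frac1{3B}+1\Big)S .
\]
In the range $1/2\le B\le3\pi/2-\eta$, with $\eta>0$, the function $\bar H$ has a positive lower bound. By (\ref{near}), $h$ vanishes there when $|\delta|$ is small, and (\ref{off}) applies to the rest of the range. Altogether,
\begin{equation}\label{key}
h\le\Big(\frac1{3B}+C_\eta\Big)S\qquad\hbox{for }0<B\le\frac{3\pi}2-\eta .
\end{equation}

If instead $B\ge3\pi/2$, then $\bar H\le0$, and (\ref{near}) gives $\theta\le|\delta|^2/3$. On the diagonal $g_k=1+\sin^2(B/3)\ge1$, so (\ref{Sb}) gives $S\ge c|\delta|^2$ in a neighbourhood of it. Using (\ref{off}) outside that neighbourhood,
\begin{equation}\label{vol}
\theta\le CS\qquad\hbox{for }B\ge\frac{3\pi}2 .
\end{equation}

Now take any solution with $b\in D'$ and $\dot B\le-S$ at late times, and let $B_+=\lim_{t\to\infty}B$. If $B_+\ge3\pi/2$, integrating (\ref{vol}) bounds $\ln V$ from above. If $B_+<3\pi/2$, move the origin of time so that these conditions and (\ref{key}) hold for $t\ge0$. Then
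\[
I(t)\le\frac13\ln\frac{B(0)}{B(t)}+C_\eta B(0),\qquad\hbox{that is,}\qquad B\le Ce^{-3I}.
\]
By (\ref{Brange}), $\dot I=h\le3B\le Ce^{-3I}$. Hence $e^{3I}\le1+Ct$. With (\ref{I}) and (\ref{crit}) we have shown:

\begin{lemma}\label{core}
Let a solution of any class A type satisfy $b\in D'$ and $\dot B\le-S$ at all late times. If $B_+<3\pi/2$, every causal geodesic is future complete, and for $t\ge0$
\begin{equation}\label{rate}
E(t)\le C\,E(0)\,(1+t)^{1/3},\qquad a_i(t)\ge c\,(1+t)^{-1/3}.
\end{equation}
If $B_+\ge3\pi/2$, the volume is bounded above for $t\ge0$.
\end{lemma}

\subsection{Matter obeying the weak energy condition}

Consider an admissible solution. By Lemma \ref{budget} and the bound on $H_i$, the right side of (\ref{cl}) is integrable. So $\rho$ has limits $\rho_\pm$ as $t\to\pm\infty$. They lie in $[0,\rcr]$, because $\rho\le F\le3$.

Suppose first that $\rho_+=0$. If $B_+<3\pi/2$, Lemma \ref{core} gives (\ref{rate}). Otherwise $3\pi/2\le B(t)\le B(0)<3\pi$ for $t\ge0$. Put $\kappa=\sin^2(B(0)/3)>0$. On the part of the diagonal with $B$ in this range, $F=3\sin^2(B/3)\ge3\kappa$. Hence (\ref{off}) applies to the set
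\[
\{b\in D:\ 3\pi/2\le B\le B(0),\ F\le2\kappa\}.
\]
At late times $\rho\le\kappa$. Whenever $b$ is then outside this set, $U>\kappa$, and so $h\le3U/(2\kappa)$. In either case $h\le C(S+U)$, which is integrable. Thus $I$ is bounded and (\ref{rate}) holds again.

Suppose next that $\rho_+>0$. Then $F\ge\rho_+/2$ at late times, so $|\delta|^2$ is integrable to the future by (\ref{Sb}). The Cauchy--Schwarz inequality gives $\int_0^t|\delta|\,dt'=O(\sqrt t)$. We now average in time, using (\ref{near}), the bound $|F-3\sin^2(B/3)|\le C|\delta|$ and the integrability of $U$. The result is
\begin{equation}\label{Hplus}
H_+:=\lim_{t\to\infty}\frac{\ln a_i}t=\frac12\sin\frac{2B_+}3,\qquad \rho_+=3\sin^2\frac{B_+}3 ,
\end{equation}
with the same limit for each $i$. Here $H_+>0$ precisely when $B_+<3\pi/2$, so the sign of $H_+$ selects the case in Lemma \ref{core}. For a geodesic with $v\ne0$, equations (\ref{geo}) and (\ref{near}) also give $\ln|v|=-H_+t+o(t)$. If $H_+<0$ the integral (\ref{crit}) converges, as expected from \cite{bgv}. We arrive at the main result.

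\begin{theorem}\label{main}
For an admissible solution, $\rho_+=\lim_{t\to\infty}\rho$ exists in $[0,\rcr]$. If $\rho_+>0$, all three scale factors have the same mean rate $H_+$, and
\[
H_+^2=\frac{8\pi G}3\,\rho_+\Big(1-\frac{\rho_+}{\rcr}\Big).
\]
\begin{enumerate}
\item[(i)] If $\rho_+=0$, or if $\rho_+>0$ and $H_+>0$, every causal geodesic is future complete and (\ref{rate}) holds.
\item[(ii)] In all other cases the volume is bounded above to the future. If $H_+<0$, every null geodesic and every non-comoving timelike geodesic is future incomplete.
\end{enumerate}
The time reversed statements hold to the past.
\end{theorem}

The exponent in (\ref{rate}) is optimal by Section 4.3. The only case in which Theorem \ref{main} does not decide completeness is $\rho_+=\rcr$, and there both outcomes occur. To see this, take the flat isotropic model with a decreasing angle $b_i(t)\in(\pi/2,\pi)$ which equals $\pi/2+q/t$ at late times, where $q>0$. The matter $\rho=3\sin^2b_i$, $\rho+P=-2\dot b_i$ obeys (W). Then $a\sim t^{-q}$, which is future complete exactly when $q\le1$.

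Case (ii) is easily excluded for familiar matter. If $\rho+\bar P\ge c\rho$, Lemma \ref{budget} makes $\rho$ integrable, so $\rho_+=0$. The strong energy condition $\rho+3\bar P\ge0$ gives this with $c=2/3$. If the matter contains a conserved fluid with constant $w>-1$, then $\rho+\bar P\ge cV^{-1-w}$, which cannot be integrable when $V$ is bounded above. Finally, in types II, VI$_0$ and VIII, the case $H_+<0$ would give $U\to\infty$ by (\ref{Ulow}) and (\ref{Hplus}), contradicting $U\le3$. This proves:

\begin{corollary}\label{sec}
All timelike and null geodesics of an admissible solution are complete in both directions if any one of the following holds.
\begin{enumerate}
\item[(a)] The strong energy condition holds or, more generally, $\rho+\bar P\ge c\rho$ for some $c>0$. This includes vacuum.
\item[(b)] The matter is a non-zero, separately conserved fluid with constant $w>-1$, together with anything obeying the weak energy condition.
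\item[(c)] The type is II, VI$_0$ or VIII, and $\rho_\pm\ne\rcr$.
\end{enumerate}
In each case $E=O(|t|^{1/3})$ along every causal geodesic as $|t|\to\infty$.
\end{corollary}

Sudden events at finite time are weak for all admissible solutions. On a bounded interval the $P_i$ are integrable and the $Q_i$ are bounded, so $\dot b_i$ and $\dot H_i$ are integrable. The frame components of the Riemann tensor are linear in $\dot H_i$ up to bounded terms. The connection coefficients, $E$ and $1/E$ are also bounded, so the tidal components in a parallel frame are absolutely integrable. The same holds if a matter model ceases to be defined at a finite time, since (\ref{ray}) and (W) make the pressures integrable up to that time.

\subsection{Isotropic pressure}

A scalar field with a potential need not satisfy (a) or (b). For isotropic pressure, however, the exceptional solutions can be identified exactly, including those with $\rho_+=\rcr$.

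We first need a measure of anisotropy. Let $b\in D$ with $F(b)>0$. Write $b=(B/3)\one+\xi$, and set $b(r)=(B/3)\one+r\xi$ for $0\le r\le1$. This segment lies in the convex set $\cal P$. Since $\sum_i\xi_i=0$,
\[
\frac{dF(b(r))}{dr}=\frac13\sum_{i<j}(f_i-f_j)(\xi_i-\xi_j)=-\frac2{3r}\,S(b(r)).
\]
As $r$ decreases from $1$, the function $F$ cannot decrease while $b(r)\in D$. So the whole segment lies in $D$, with $F\ge F(b)$ on it. Integrating with the help of (\ref{Sb}),
\begin{equation}\label{gap}
\frac4{3\pi}\sqrt F\,|\delta|^2\le3\sin^2\frac B3-F\le\frac43|\delta|^2 .
\end{equation}

Now let an admissible solution have $P_i=P$, and suppose it is future incomplete. By Theorem \ref{main}, $\rho_+>0$ and $B_+\ge3\pi/2$. Since $B$ is non-increasing, $\bar H\le0$ at \emph{all} times. Fix any $t_0$. On $[t_0,\infty)$ we have $F\ge\rho\ge c$, so by (\ref{gap}) the quantity
\begin{equation}
{\cal E}=3\sin^2\frac B3-\rho=\Big(3\sin^2\frac B3-F\Big)+U
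\end{equation}
satisfies $c|\delta|^2+U\le{\cal E}\le CS+U$. In particular $\cal E$ is non-negative and integrable on $[t_0,\infty)$.

On the other hand, (\ref{ray}), (\ref{cl}) and (\ref{near}) give
\begin{equation}
\dot{\cal E}=-2\bar H(S+U)+(\theta-3\bar H)(\rho+P)\ge-C(\rho+P)\,{\cal E}.
\end{equation}
As $\rho+P$ is integrable, ${\cal E}(t)\ge c\,{\cal E}(t_0)$ for all $t\ge t_0$. This is compatible with integrability only if ${\cal E}(t_0)=0$.

Since $t_0$ was arbitrary, $\delta$ and $U$ vanish identically. The slices are flat, and all $H_i$ equal $\bar H\le0$. In such a spacetime $|v|\propto1/a$, so incompleteness means $\int^\infty\min(1,a)\,dt<\infty$. Because $\ln a$ is Lipschitz, this is equivalent to $\int^\infty a\,dt<\infty$. Hence:

\begin{theorem}\label{rigid}
An admissible solution with isotropic pressure has an incomplete causal geodesic if and only if it is a flat Robertson--Walker spacetime whose scale factor is integrable at $t=+\infty$ or at $t=-\infty$. Such a solution has a monotone scale factor and never bounces. Every admissible solution with isotropic pressure and with non-zero shear or spatial curvature at one instant is causally geodesically complete.
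\end{theorem}

This applies to any number of canonical scalar fields with smooth non-negative potentials, and so to inflationary models. It also shows that the singularity of Section 4.1 depends on exact isotropy.

\subsection{Bianchi IX}

In type IX, $U$ can be negative. Then $B$ need not be monotone, and our argument for the invariance of sectors fails. We use instead the fact that incompleteness itself forces the negative part of $U$ to become negligible.

Assume that the matter is dust of density $M/V$, with $M>0$, together with anything obeying the weak energy condition. Then $\rho\ge M/V$ and $\rho+\bar P\ge M/V$. For each $i$ we can write $4V^2U=(a_i^2-a_j^2-a_k^2)^2-4a_j^2a_k^2$. Choosing the largest $a_i$ gives
\begin{equation}\label{U9}
U\ge-\frac1{a_{\max}^2}\ge-\frac{a_{\min}}V .
\end{equation}
Along a geodesic, the numbers $a_iv_i$ differ from the three conserved Killing momenta by a rotation. So $\sum_ia_i^2v_i^2$ is constant, and $E^2\le1+C/a_{\min}^2$.

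Suppose that some causal geodesic is future incomplete. Then $\min(1,a_{\min})$ is integrable to the future. Since $\ln a_{\min}$ is Lipschitz, $a_{\min}\to0$. At late times, (\ref{U9}) therefore gives $U\ge-M/(2V)$, and hence
\[
F\ge\frac M{2V}>0,\qquad \dot B\le-S-\frac MV .
\]
The solution thus ends in a single sector. If this sector were principal, Lemma \ref{core} would apply after a shift. The case $B_+<3\pi/2$ contradicts incompleteness. In the other case $V$ is bounded above, so $\dot B\le-c$, which contradicts $B\ge0$. The final sector is therefore not principal.

A cosmological constant can prevent any change of sector. Schur's inequality for $y_i=a_i^{4/3}$ reads
\[
\sum_iy_i^3+3y_1y_2y_3\ge\sum_{i<j}y_iy_j(y_i+y_j)\ge2\sum_{i<j}(y_iy_j)^{3/2},
\]
and it gives $U\ge-\frac34V^{-2/3}$. If $\rho\ge\Lambda+M/V$, minimizing over $V$ yields
\[
F\ge\Lambda+\frac MV-\frac34V^{-2/3}\ge\Lambda-\frac1{16M^2}.
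\]
The value $\Lambda_E=1/(16M^2)$ is the cosmological constant of the classical Einstein static universe with the same amount of dust. For $\Lambda>\Lambda_E$ we have $F>0$ at all times, so a principal solution stays in its sector. We conclude:

\begin{theorem}\label{nine}
Consider a Bianchi IX solution with non-zero dust and any further matter obeying the weak energy condition.
\begin{enumerate}
\item[(i)] If some causal geodesic is future incomplete, then $\max|b_i-b_j|>\pi$ at all sufficiently late times.
\item[(ii)] If the solution is principal and $\rho\ge\Lambda+M/V$ with a constant $\Lambda>\Lambda_E$, then every causal geodesic is complete in both directions.
\end{enumerate}
\end{theorem}

The axisymmetric solutions of Section 4.2 show that the possibility described in (i) does occur.

\section{Conclusions}

Bounded Hubble rates remove the strong singularities of LQC at finite cosmic time, but they do not by themselves make the effective spacetime complete. We found a Kr\'olak strong singularity in the flat isotropic model, and open sets of incomplete axisymmetric dust solutions outside the principal sector. The conclusions of \cite{singh,b1,ks,b9} therefore cannot be extended to infinite time without further hypotheses.

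Suitable hypotheses turn out to be the classical energy conditions. In the principal sector of types I, II, VI$_0$, VII$_0$ and VIII, the weak and strong energy conditions imply timelike and null completeness, with no equation of state and no smallness assumption. The weak energy condition alone suffices if any dust or radiation is present, or if the pressure is isotropic and the solution is not exactly flat and isotropic. The reason lies in (\ref{ray}). The terms which drive the expansion to $-\infty$ in GR now act on a quantity with a finite range, so their total effect over the history of the universe is bounded.

Several questions remain open. For Bianchi IX with $\Lambda\le\Lambda_E$ our result is conditional, and for Kantowski--Sachs we have only given counterexamples. In both models it remains to decide whether a solution with a classical epoch can leave the principal sector and become singular. We have not treated the connection based quantization of the curved models, or inverse triad corrections. Finally, all statements concern the effective dynamics, and it would be valuable to know whether (\ref{ray}) has a counterpart for operators in the quantum theory.

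\end{document}
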